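\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Time regularity and nonuniqueness of characteristic curves]{Regularity in time and classical nonuniqueness of characteristic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bru\`e, Colombo and De Lellis showed that a divergence-free field in $C_tW^{1,r}_x$, $r<d$, can have several integral curves starting at each point of a set of positive measure. We prove that no regularity in time prevents this. Every smooth divergence-free field which is not steady becomes a counterexample after adding a bounded field which is independent of time and arbitrarily small in $W^{1,d}$. In particular, uniqueness can fail at almost every initial point for a field of the form $w(x)+te_1$. We also obtain continuous counterexamples of this form. The mechanism relies on stagnation points, and this is unavoidable: for bounded fields in $C^\alpha_tW^{1,r}_x$, $r>1$, with one uniformly positive component, we show that almost everywhere uniqueness is guaranteed if and only if $r>\max\{d-1,\frac d{1+\alpha}\}$.
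\end{abstract}
\maketitle

\section{Introduction}

We consider the ordinary differential equation
\begin{equation}\label{e:ode}
\dot\gamma(t)=u(t,\gamma(t)),
\end{equation}
where $u:[0,T]\times\TT\to\RR^d$ is divergence-free and has Sobolev regularity in space. We ask whether regularity in time improves its uniqueness properties. Throughout, $d\ge2$, $\TT=\RR^d/\mathbb Z^d$, and $|A|$ is the Lebesgue measure of $A$. A field is \emph{steady} if it does not depend on time.

\begin{definition}
A \emph{representative} of $u$ is a Borel map $v$ equal to $u$ almost everywhere. An \emph{integral curve} of $v$ is an absolutely continuous curve such that $\dot\gamma(t)=v(t,\gamma(t))$ for a.e.\ $t$. Its domain is $[0,T]$ unless otherwise stated.
\end{definition}

We use the following facts from the DiPerna--Lions theory \cite{DL,Amb}. A bounded divergence-free $u\in L^1([0,T],W^{1,1})$ has a unique regular Lagrangian flow $X_u$. The maps $X_u(t,\cdot)$ preserve the Lebesgue measure. For every representative $v$ and a.e.\ $z$, the \emph{trajectory} $X_u(\cdot,z)$ is an integral curve of $v$ starting at $z$. Finally, if uniformly bounded divergence-free fields $u_n$ converge to $u$ in $L^1([0,T],W^{1,1})$, then along a subsequence $X_{u_n}(\cdot,z)\to X_u(\cdot,z)$ uniformly for a.e.\ $z$. None of this excludes the existence of other integral curves.

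\begin{definition}
The field $u$ satisfies \emph{(NU)} if for each representative $v$ there is a measurable set $A$, with $|A|>0$, every point of which is the initial point of at least two integral curves of $v$.
\end{definition}

Bru\`e, Colombo and De Lellis \cite[Theorem 1.3]{BCD} found, for all $r<d$ and $s<\infty$, a divergence-free $u\in C([0,T],W^{1,r}\cap L^s)$ satisfying (NU). Pitcho and Sorella \cite{PS} obtained $|A|=1$. Kumar \cite{Kum} constructed H\"older continuous Sobolev fields with nonuniqueness on a set of full measure, and Cianfrocca and Modena \cite{CM} showed that such fields are dense. In the other direction, almost everywhere uniqueness holds if $r>d$ \cite{CC}, or if $Du\in L^1_tL^{d,1}_x$ \cite{BCD}. For the continuity equation the optimal exponents are now known \cite{BCD,BCK,CS}, and \cite[Remark 1.2]{CS} notes that the method of \cite{BCK} can be adapted to $r=d$.

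For $r$ close to $d$, these counterexamples are made of small blobs which travel over distances much longer than their size. Such blobs are irregular in time: one of radius $a$ and unit speed has norm of order $a^{d/r-1-\alpha}$ in $C^\alpha_tW^{1,r}_x$. Steady examples are available for $r<d-1$, by treating one coordinate as time; see \cite{GS} for Hamiltonian ones. This suggests that for $C^\alpha_tW^{1,r}_x$ the critical exponent should drop from $d$ to
\begin{equation}\label{e:ralpha}
r_\alpha:=\max\Big\{d-1,\ \frac d{1+\alpha}\Big\}.
\end{equation}
Our main result is that it does not drop at all. The rough part of the field can be taken steady, and the time dependence can be prescribed at will.

\begin{theorem}\label{t:main}
Let $f$ be a smooth divergence-free field on $[0,T]\times\TT$ which is not steady, and let $\eps>0$. There is a steady divergence-free $w\in W^{1,d}\cap L^\infty(\TT,\RR^d)$, with $\|w\|_{W^{1,d}}<\eps$, such that $u(t,x)=f(t,x)+w(x)$ satisfies \emph{(NU)} with
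\[
|A|\ge m(f):=\sup_t|\{x:\partial_tf(t,x)\neq0\}|.
\]
Moreover, for each $x\in A$ the endpoints of the integral curves starting at $x$ do not form a null set.
\end{theorem}

The choice $f=te_1$ gives a bounded field $u=w(x)+te_1$ with nonuniqueness at almost every point. It belongs to all the spaces in \cite[Theorem 1.3]{BCD}, it is affine in time, and its gradient is a fixed function in $L^d$. The proof also gives positive solutions of the continuity equation.

\begin{corol}\label{c:CE}
The field in Theorem \ref{t:main} can be chosen so that $\partial_t\rho+\dv(u\rho)=0$ has a nonconstant solution $\rho\in L^\infty([0,T],L^1)$ with initial datum $1$ and $\rho\ge\frac12$.
\end{corol}

The phenomenon persists for continuous fields, whose integral curves are classical solutions of \eqref{e:ode}. Here it characterizes time dependence. For a continuous field we always use the continuous representative.

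\begin{theorem}\label{t:cont}
Let $d-1<r\le d$ and let $f$ be smooth and divergence-free. The following are equivalent.
\begin{itemize}
\item[(i)] $f$ is not steady.
\item[(ii)] There is a continuous, steady, divergence-free $w\in W^{1,r}$ such that $f+w$ has at least two integral curves starting at each point of a set of positive measure.
\end{itemize}
\end{theorem}

In our examples the blobs are at rest and the fluid moves past them. A small steady perturbation with a saddle point can hold a particle for a prescribed time. In a steady flow this merely reparametrizes an orbit. If the flow changes in the meantime, the particle leaves along a different path, and a succession of stops steers it in $d$ independent directions. The next theorem shows that stopping is essential. Once it is excluded, the prediction \eqref{e:ralpha} is correct.

\begin{theorem}\label{t:threshold}
Let $\alpha>0$ and $r>1$.
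\begin{itemize}
\item[(a)] Let $r>r_\alpha$ and let $u\in C^\alpha([0,T],W^{1,r})$ be bounded and divergence-free. If $u\cdot e\ge c$ for some unit vector $e$ and some $c>0$, then $u$ has a representative with exactly one integral curve starting at a.e.\ point. If instead $u$ is continuous, then for a.e.\ $z$ an integral curve can leave $X_u(\cdot,z)$ only at a zero of $u$.
\item[(b)] If $r\le r_\alpha$, there is a bounded divergence-free $u\in C^\alpha([0,T],W^{1,r})$ with $u\cdot e_1\ge\frac12$ which satisfies \emph{(NU)} with $|A|=1$.
\end{itemize}
\end{theorem}

Our constructions do not use convex integration. Their classical ingredients are the vanishing $W^{1,d}$ capacity of points, Perron's bounded solutions near a saddle, chattering controls, and the controllability criterion of Silverman and Meadows \cite{SM}. The tree of curves accumulating at one time in the proof of Theorem \ref{t:cont}, and the moving blobs in Theorem \ref{t:threshold}(b), are in the spirit of \cite{Kum}. Theorem \ref{t:threshold}(a) follows the strategy of \cite{CC,BCD}, in which an arbitrary curve is compared with a good trajectory. We replace their pointwise inequality by a trace inequality of the type found by Adams \cite{Ad}.

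Two questions remain open. We do not know which H\"older exponents $w$ can have in Theorem \ref{t:cont}. Nor do we know for which $p>1$ and $r<d$ the density in Corollary \ref{c:CE} can be taken in $L^\infty_tL^p_x$ with $w\in W^{1,r}$.

\section{Iteration and linked trajectories}\label{s:iteration}

In the next definition $u$ is smooth and $I\subset[0,T]$ is a compact interval of positive length.

\begin{definition}
A \emph{delayed curve} of $u$ is a solution of $\dot\gamma(\tau)=\lambda(\tau)u(\tau,\gamma(\tau))$ on $I$, where the \emph{control} $\lambda:I\to[0,1]$ is piecewise smooth. It is called
\begin{itemize}
\item \emph{monotone}, if its lift to $\RR^d$ has diameter less than $1$ and there is a unit vector $e$ with $u(\tau,\gamma(\tau))\cdot e>0$ for all $\tau\in I$;
\item \emph{stop-and-go}, if $\lambda=0$ on finitely many disjoint closed intervals in the interior of $I$, called \emph{stops}, and $\lambda=1$ elsewhere;
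\item a \emph{link}, if it is monotone, $\lambda$ is smooth with values in $(0,1)$, and the vectors $b_0,\dots,b_{d-1}$ defined by
\begin{equation}\label{e:rank}
b_0=u(\tau,\gamma),\qquad b_{k+1}=\dot b_k-\lambda\,Du(\tau,\gamma)\,b_k
\end{equation}
are linearly independent at every $\tau\in I$.
\end{itemize}
\end{definition}

The restriction of a link to a subinterval is again a link. Fix $f$ as in Theorem \ref{t:main} and set
\[
m=m(f),\qquad L=\|\partial_tf\|_\infty,\qquad M=2\|f\|_\infty+1,\qquad E=C([0,T],W^{1,d}).
\]
Let $\cS$ be the set of fields $u=f+w$ with $w$ smooth, steady and divergence-free, and $\|u\|_\infty<M$. For $u\in\cS$ and $I=[s,t]$, let $\cR_u(I)$ be the set of pairs $(z,z')\in\TT\times\TT$ such that a link on $I$ joins $X_u(s,z)$ to $X_u(t,z')$. This set is open by Lemma \ref{l:control} below, and
\begin{equation}\label{e:lip}
\dist\big(X_u(s,z),X_u(t,z')\big)\le M(t-s)\qquad\text{for }(z,z')\in\cR_u([s,t]).
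\end{equation}
We write $I^-$, $I^0$, $I^+$ for the three closed thirds of $I$, in increasing order. The iteration replaces the middle third of a link by a true trajectory.

\begin{propos}\label{p:ind}
Let $u\in\cS$, let $\cI$ be a finite family of intervals and let $\eps>0$. Each of the following properties is satisfied by some $u'\in\cS$ with $\|u'-u\|_E<\eps$.
\begin{itemize}
\item[(a)] For every $I\in\cI$ and all $(z,z')\in\cR_u(I)$ outside a set of measure less than $\eps$, there is $y\in\TT$ with $(z,y)\in\cR_{u'}(I^-)$ and $(y,z')\in\cR_{u'}(I^+)$.
\item[(b)] $|\cR_u(I)\setminus\cR_{u'}(I)|<\eps$ for every $I\in\cI$, and for some interval $J$ the projection of $\cR_{u'}(J)$ on the first factor has measure greater than $m-\eps$.
\end{itemize}
\end{propos}

\section{Preliminary lemmas}

\subsection{Cut-offs}
An affine divergence-free field on $\RR^d$ is the divergence of a smooth skew-symmetric matrix. Cutting off this matrix gives a divergence-free field in $C^\infty_c(B_2)$ which agrees with the affine one on $B_1$. We fix in this way a matrix $\Phi\in C_c^\infty(B_2)$ with divergence-free columns and a divergence-free field $\Psi\in C^\infty_c(B_2)$ such that
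\[
\Phi={\rm Id},\qquad\Psi(x)=(-(d-1)x_1,x_2,\dots,x_d)\qquad\text{on }B_1.
\]
For $N\ge1$ and $0<\rho<\frac14$ we set
\[
\Phi_{N,\rho}(x)=\frac1N\sum_{k=1}^N\Phi(2^kx/\rho).
\]

\begin{lemma}\label{l:cut}
The matrix $\Phi_{N,\rho}$ is supported in $B_\rho$ and equals ${\rm Id}$ on $B_{2^{-N}\rho}$. There is a function $\chi$ with values in $[0,1]$ such that
\[
|\Phi_{N,\rho}-\chi\,{\rm Id}|\le CN^{-1},\qquad\|D\Phi_{N,\rho}\|_{L^d}\le CN^{1/d-1}.
\]
If $0<\alpha<1$ and $r=d/(1+\alpha)$, then also
\begin{equation}\label{e:transl}
\|\Phi_{N,\rho}\|_{W^{1,r}}+\sup_{h\ne0}|h|^{-\alpha}\|\Phi_{N,\rho}(\cdot+h)-\Phi_{N,\rho}\|_{W^{1,r}}\le CN^{-1}.
\end{equation}
The constants do not depend on $N$ or $\rho$.
\end{lemma}

\begin{proof}
The gradients of the $N$ functions $\Phi(2^k\cdot/\rho)$ live on disjoint annuli and have the same $L^d$ norm. At each point all but at most one of these functions equal $0$ or ${\rm Id}$. This gives the first two bounds. For $a\le1$ we have $\|\Phi(\cdot/a)\|_{W^{1,r}}\le Ca^\alpha$ and $\|\Phi(\cdot/a)\|_{W^{2,r}}\le Ca^{\alpha-1}$. Now \eqref{e:transl} follows because the sum of $\min\{a^\alpha,|h|a^{\alpha-1}\}$ over $a=2^{-k}\rho$ is at most $C|h|^\alpha$.
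\end{proof}

\subsection{Controllability}

\begin{lemma}\label{l:control}
Let $\gamma$ be a link of $u$ on $[s,t]$. If $x$ and $y$ are close enough to $\gamma(s)$ and $\gamma(t)$, and the smooth field $u'$ is close enough to $u$ in $C^d$, then a link of $u'$ joins $x$ to $y$ on $[s,t]$. It can be chosen to depend continuously on $(x,y,u')$ and to equal $\gamma$ at $(\gamma(s),\gamma(t),u)$.
\end{lemma}

\begin{proof}
Let $Q$ solve $\dot Q=-\lambda Q\,Du(\tau,\gamma)$ with $Q(t)={\rm Id}$. The derivative of the endpoint with respect to the control, in the direction of a smooth function $\mu$, is $\int_s^t\mu\,Qb_0\,d\tau$. A vector orthogonal to all these integrals is orthogonal to $Qb_0$ at all times. Since $\frac d{d\tau}(Qb_k)=Qb_{k+1}$, it is orthogonal to every $Qb_k$, and so it vanishes. Hence there are $\mu_1,\dots,\mu_d$ for which the integrals form a basis. Apply the implicit function theorem to the controls $\lambda+\sum_i\theta_i\mu_i$. The conditions defining a link are open in $(x,\theta,u')$.
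\end{proof}

\begin{lemma}\label{l:chatter}
Let $\gamma$ be a delayed curve on $I$ with control $\lambda>0$. Divide $I$ into $n$ equal intervals $I'$, and place in the middle of each a stop of length $\int_{I'}(1-\lambda)$, whenever this is positive. The resulting stop-and-go curves, with the same initial point as $\gamma$, converge uniformly to $\gamma$.
\end{lemma}

\begin{proof}
The curves are equi-Lipschitz and their controls converge weakly-$*$ to $\lambda$. Every uniform limit therefore solves the same Cauchy problem as $\gamma$.
\end{proof}

\subsection{Existence of links}
Write $[a,b]=a\cdot\nabla b-b\cdot\nabla a$ and define
\[
V_0=u,\qquad V_{k+1}=\partial_tV_k+\tfrac12[u,V_k],\qquad\Delta_u=\det(V_0,\dots,V_{d-1}).
\]
For the control $\lambda\equiv\frac12$, the vectors \eqref{e:rank} are $b_k=V_k(\tau,\gamma(\tau))$. If $\Delta_u(s,x)\ne0$ and $s<T$, then $u(s,x)\neq0$, and the curve with this control issuing from $(s,x)$ is a link for a short time. This time is locally uniform in $x$.

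\begin{lemma}\label{l:generic}
Let $u$ be smooth and let $F\subset U\subset\TT$, with $F$ compact and $U$ open. There are smooth, steady, divergence-free fields $w$, supported in $U$ and arbitrarily small in $C^d$, such that $\Delta_{u+w}\ne0$ a.e.\ on $\{(t,x):x\in F,\ \partial_tu(t,x)\ne0\}$.
\end{lemma}

\begin{proof}
Cover $F$ by finitely many small balls and cut off affine fields around each of them. We obtain a finite-dimensional space $\mathcal W$ of smooth divergence-free fields supported in $U$ such that, near any point of $F$, every affine divergence-free field agrees with an element of $\mathcal W$.

Fix $(t_0,x_0)$ with $x_0\in F$ and $h:=\partial_tu(t_0,x_0)\ne0$. We claim that the polynomial $w\mapsto\Delta_{u+w}(t_0,x_0)$ does not vanish identically on $\mathcal W$. Choose a nilpotent matrix $S$ and a vector $c$ such that
\[
u(t_0,x_0)+c,\quad h,\quad Sh,\quad\dots,\quad S^{d-2}h
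\]
is a basis. Take $w=c+\kappa S(x-x_0)$ near $x_0$, with $\kappa\in\RR$. For the field $u+w$ we have $V_1=\partial_tu$. By induction, for $k\ge1$ the field $V_k$ is a polynomial in $\kappa$ of degree at most $k-1$. The coefficient of $\kappa^{k-1}$ at $(t_0,x_0)$ is $(-S/2)^{k-1}h$, since $[S(x-x_0),V]=-SV$ at $x_0$ for every field $V$. The determinant is thus nonzero for large $\kappa$.

The zero set of a nontrivial polynomial is null. By Fubini's theorem a.e.\ $w\in\mathcal W$ has the required property.
\end{proof}

\section{Building blocks}

The basic block turns one stop into a piece of trajectory. Its cost in $W^{1,d}$ is proportional to the duration of the stop.

\begin{lemma}\label{l:trap}
Let $u$ be smooth with $|\partial_tu|\le L$, where $L>0$. Let $\delta=t-s>0$, and let $p\in\TT$ and a unit vector $e$ satisfy $u(\tau,p)\cdot e>0$ for $\tau\in[s,t]$. For every small $\rho>0$ there are a steady divergence-free $w\in C^\infty_c(B_\rho(p))$, a function $\chi$ with values in $[0,1]$, and an integral curve $\zeta$ of $u+w$ on $[s,t]$, such that
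\begin{gather}
\|Dw\|_{L^d}\le CL\delta,\qquad|w+\chi\,u(s,p)|\le CL\delta,\label{e:trap1}\\
(\zeta(s)-p)\cdot e=-\rho,\qquad(\zeta(t)-p)\cdot e=\rho,\qquad|\zeta-p|\le C'\rho.\label{e:trap2}
\end{gather}
Here $C$ depends only on $d$, and $C'$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
Take local coordinates with $p=0$ and $e=e_1$. As $\zeta$ will remain in $B_{C'\rho}$, we may change $u$ outside a fixed ball. We thus assume that $u$ is bounded and Lipschitz on $[s,t]\times\RR^d$, with $u_1\ge c>0$.

Choose $N$ with $N^{1/d-1}|u(s,0)|\le L\delta$, and then $a<2^{-N}\rho$ with $a\|Du\|_\infty\le L\delta$. Set
\[
w(x)=-\Phi_{N,\rho}(x)\,u(s,0)+2\sqrt d\,L\delta\,\Psi(x/a).
\]
Lemma \ref{l:cut} and scaling give \eqref{e:trap1}. On $\bar B_a$ we have, with $\kappa=2\sqrt d\,L\delta/a$,
\[
u+w=\kappa\,(-(d-1)x_1,x_2,\dots,x_d)+g,\qquad g=u-u(s,0),\qquad|g|\le2L\delta.
\]
Consider the map which sends a continuous curve $x:[s,t]\to\bar B_a$ to the curve with components
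\[
\int_s^\tau e^{-(d-1)\kappa(\tau-\sigma)}g_1(\sigma,x(\sigma))\,d\sigma,\qquad
-\int_\tau^te^{\kappa(\tau-\sigma)}g_i(\sigma,x(\sigma))\,d\sigma\quad(i\ge2).
\]
Each component is bounded by $2L\delta/\kappa=a/\sqrt d$. The map is continuous and its image is equi-Lipschitz, so Schauder's theorem gives a fixed point. This is an integral curve $\zeta_0$ of $u+w$ which stays in $\bar B_a$.

Let $Y:\RR^d\to\RR^d$ be the flow map of $u+w$ from time $s$ to time $t$, and let $H=\{x_1=-\rho\}$. Outside $B_\rho$ the first coordinate increases at rate at least $c$. Hence $Y^{-1}(-\rho e_1)$ lies in $\{x_1<-\rho\}$, whereas $Y^{-1}(\zeta_0(t))=\zeta_0(s)$ lies in $\{x_1>-\rho\}$. So $Y(H)$ meets the segment from $-\rho e_1$ to $\zeta_0(t)$, and $Y_1<\rho$ somewhere on $H$. On the other hand, the curve issuing from a distant point of $H$ misses $B_\rho$. At such a point $Y_1\ge-\rho+c\delta>\rho$, if $\rho$ is small. Since $H$ is connected, $Y_1=\rho$ at some point of $H$. Let $\zeta$ be the integral curve issuing from it.

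The hyperplanes $\{x_1=\pm\rho\}$ can be crossed in one direction only, so $\zeta$ stays between them. Each time interval which it spends outside $B_\rho$ therefore has length at most $2\rho/c<\delta$. This gives $|\zeta|\le\rho+2\rho\|u\|_\infty/c$.
\end{proof}

Since $d>1$, many short stops are cheap in total.

\begin{propos}\label{p:real}
Let $u$ and $L$ be as in Lemma \ref{l:trap}. Let $\gamma_1,\dots,\gamma_\ell$ be monotone stop-and-go curves of $u$ whose stops have length at most $\delta$. Let $P_j$ be the set of points at which $\gamma_j$ stops, and assume that $\gamma_i$ avoids $P_j$ for $i\ne j$. Then for every $\eta>0$ there are a smooth, steady, divergence-free $w$ and integral curves $\zeta_j$ of $u+w$ with
\[
\sup\dist(\zeta_j,\gamma_j)<\eta,\qquad\|Dw\|_{L^d}^d\le C\ell TL^d\delta^{d-1}.
\]
Moreover, each $x\in\supp w$ lies within distance $\eta$ of a point $\gamma_j(s)$, where $s$ is the beginning of a stop, and
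\begin{equation}\label{e:sup}
|w(x)+\chi\,u(s,x)|\le CL\delta\qquad\text{for some }\chi\in[0,1].
\end{equation}
\end{propos}

\begin{proof}
By monotonicity, each stopping point is visited by only one curve, and only during the corresponding stop. Let $e^j$ be the direction in which $\gamma_j$ is monotone. Reduce $\eta$ so that the balls $B_\eta(p)$, $p\in\bigcup P_j$, are disjoint. Reducing it further, choose $\sigma>0$ with the following property: if $\gamma_j$ stops at $p$ during $[s,t]$, then
\begin{equation}\label{e:near}
\gamma_j(\tau)\in B_{\eta/2}(p)\quad\text{and}\quad u(\tau,\cdot)\cdot e^j>0\ \text{ on }B_\eta(p)\qquad\text{for }\tau\in[s-\sigma,t+\sigma].
\end{equation}
Finally choose $\eta'<\eta/3$ so that $B_{3\eta'}(p)$ is visited only by this $\gamma_j$, and only at these times.

We remove the stops one by one. At each stage we have a field $\tilde u$, equal to $u$ on the balls $B_\eta(p)$ of the remaining stops. We also have stop-and-go curves $\tilde\gamma_i$ of $\tilde u$ which make only the remaining stops and satisfy $\sup\dist(\tilde\gamma_i,\gamma_i)<\eta'$.

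Let $[s,t]$ be a remaining stop of $\tilde\gamma_j$, located at $\tilde p\in B_{\eta'}(p)$. Apply Lemma \ref{l:trap} at $\tilde p$ with $\rho<\eta'$. Continue the resulting curve backwards from $s$ and forwards from $t$, using the field $\tilde u$ and the control of $\tilde\gamma_j$. By continuous dependence, the curve so obtained converges uniformly to $\tilde\gamma_j$ as $\rho\to0$. For small $\rho$ it is therefore within $\eta'$ of $\gamma_j$.

Outside $[s,t]$ this curve does not enter $B_\rho(\tilde p)$. For times within $\sigma$ of $[s,t]$ this follows from \eqref{e:trap2} and \eqref{e:near}, and for the other times from the choice of $\eta'$. The other curves do not enter $B_\rho(\tilde p)$ either. Adding the new block to $\tilde u$ thus completes the step.

At the end no stops are left. The blocks have disjoint supports and the total length of the stops is at most $\ell T$. So \eqref{e:trap1} gives the bound on $Dw$, and also \eqref{e:sup} if the radii are small.
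\end{proof}

\section{Proof of Proposition \ref{p:ind}}

\subsection{Proof of (a)}
Let $I=[s,t]\in\cI$. Take a pair in $\cR_u(I)$ and a corresponding link $\gamma$. By Lemma \ref{l:control} on $I^-$ and on $I^+$, there are a neighborhood $O$ of the pair and $\sigma>0$ with the following property. Suppose that $(z,z')\in O$ and that $\zeta$ is a curve on $I^0$ with $\sup\dist(\zeta,\gamma)<\sigma$. Then a link $\gamma^-$ on $I^-$ joins $X_u(s,z)$ to the initial point of $\zeta$, and a link $\gamma^+$ on $I^+$ joins the final point of $\zeta$ to $X_u(t,z')$. These links depend continuously on their endpoints. If $\zeta$ is a delayed curve, the concatenation of $\gamma^-,\zeta,\gamma^+$ is monotone.

Select finitely many such neighborhoods $O_1,\dots,O_\ell$, with intervals $I_j$, links $\gamma_j$ and numbers $\sigma_j$, so that for each $I\in\cI$ those with $I_j=I$ cover $\cR_u(I)$ up to measure $\eps/2$. Next fix a small $\delta$. Lemma \ref{l:chatter} gives stop-and-go curves $\zeta_j$ on $I_j^0$, within $\sigma_j$ of $\gamma_j$, whose stops are shorter than $\delta$.

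Keep the controls of the $\zeta_j$ fixed and let their initial points $x_j$ vary in small balls. Each stopping point of $\zeta_j$ is the image of $x_j$ under a diffeomorphism. So the set $P_j$ of these points avoids any given null set for a.e.\ $x_j$. Lipschitz curves have null images because $d\ge2$. By Fubini's theorem we can therefore fix $x_1,\dots,x_\ell$ so that, for $i\ne j$,
\begin{itemize}
\item $\zeta_i$ avoids $P_j$;
\item for a.e.\ $(z,z')\in O_i$, the links $\gamma^\pm$ attached to $\zeta_i$ avoid $P_j$.
\end{itemize}
These links avoid $P_i$ as well, since the concatenation is monotone. Also, a.e.\ trajectory of $u$ avoids $P=\bigcup P_j$, because the initial points of those which do not lie on finitely many smooth curves.

Apply Proposition \ref{p:real} along a sequence $\eta\to0$. We get fields $u_\eta=u+w_\eta$ and points $y_{i,\eta}$ with $X_{u_\eta}(\cdot,y_{i,\eta})\to\zeta_i$ uniformly on $I_i^0$. Fix a pair $(z,z')\in O_i$ outside the null sets above. For small $\eta$, the support of $w_\eta$ misses the trajectories $X_u(\cdot,z)$ and $X_u(\cdot,z')$. It also misses the two links of $u$ attached to $X_{u_\eta}(\cdot,y_{i,\eta})|_{I^0_i}$. These curves are then trajectories and links of $u_\eta$, so that
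\[
(z,y_{i,\eta})\in\cR_{u_\eta}(I_i^-),\qquad(y_{i,\eta},z')\in\cR_{u_\eta}(I_i^+).
\]
By dominated convergence, $u'=u_\eta$ satisfies (a) for small $\eta$.

It remains to estimate $u'$. Since $u-f$ is steady, for all times $\tau,\tau'$ we have
\[
u(\tau,x)-\chi u(\tau',x)=(1-\chi)u(\tau,x)+\chi\big(f(\tau,x)-f(\tau',x)\big).
\]
So \eqref{e:sup} gives $\|u'\|_\infty\le\max\{\|u\|_\infty,2\|f\|_\infty\}+CL\delta$. If $\delta$ was chosen small, then $u'\in\cS$ and $\|Dw_\eta\|_{L^d}<\eps/2$. Finally $\|w_\eta\|_{L^d}\to0$, since $w_\eta$ is bounded and its support shrinks to $P$.

\subsection{Proof of (b)}
Let $u'=u+w$, with $w$ given by Lemma \ref{l:generic} for $F=U=\TT$. By Lemma \ref{l:control}, each pair in $\cR_u(I)$ lies in $\cR_{u'}(I)$ once $\|w\|_{C^d}$ is small. For small $w$ we thus have $u'\in\cS$, $\|u'-u\|_E<\eps$ and the first assertion of (b).

The function $t\mapsto|\{\partial_tf(t,\cdot)\ne0\}|$ is lower semicontinuous, so it exceeds $m-\eps$ on an interval. Hence there are $s<T$ and a compact set $K$ with $|K|>m-\eps$ on which $\Delta_{u'}(s,\cdot)\ne0$. If $J=[s,t]$ is short, a link on $J$ issues from every point of $K$. The projection of $\cR_{u'}(J)$ then contains $X_{u'}(s,\cdot)^{-1}(K)$, which has measure $|K|$.\qed

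\section{Proof of the nonuniqueness theorems}

\subsection{Proof of Theorem \ref{t:main} and Corollary \ref{c:CE}}
We state the passage to the limit abstractly, since it will be used twice. Theorem \ref{t:main} is the case of Section \ref{s:iteration}, with $u_0=f$.

\begin{lemma}\label{l:limit}
Let $E$ be a Banach space continuously embedded in $L^1([0,T],W^{1,1})$, and let $\cS\subset E$ consist of smooth divergence-free fields bounded by $M$. Let $\cR_u(I)$ be open sets which satisfy \eqref{e:lip} and the conclusion of Proposition \ref{p:ind}, for some $m>0$. Then arbitrarily close to any $u_0\in\cS$ there is $u\in\overline\cS$ with the following property.

For every representative $v$ and every null set $\cN\subset[0,T]\times\TT$ there is a measurable set $A$, with $|A|\ge m$, such that for $z\in A$ the endpoints of the integral curves of $v$ which start at $z$ and lie outside $\cN$ at a.e.\ time do not form a null set.
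\end{lemma}

\begin{proof}
For an interval $J$, let $J_{q,1},\dots,J_{q,2^q}$ be the intervals at stage $q$ of the middle-thirds construction, in increasing order. A \emph{chain} of order $q$ on $J$ is a random vector $(z_0,\dots,z_{2^q})$ of points of $\TT$, with absolutely continuous law and with $z_0$ uniformly distributed. It \emph{succeeds} for $u$ if $(z_{l-1},z_l)\in\cR_u(J_{q,l})$ for every $l$.

We construct fields $u_n\in\cS$ together with $n$ chains, on intervals $J^1,\dots,J^n$, such that the $k$-th chain succeeds for $u_n$ with probability greater than $m-1/k$. The step from $n-1$ to $n$ has two parts. In each, $\cI$ consists of all the intervals $J^k_{q,l}$ of the current chains.

First apply (b), and call $J^n$ the interval which it provides. Create a chain of order $0$ on $J^n$ by taking $z_0$ uniform in $\TT$ and $z_1$ uniform in the open set $\{z':(z_0,z')\in\cR_{u'}(J^n)\}$. Then apply (a) and raise the order of every chain by one: between any two consecutive entries $z,z'$ insert, independently, a point uniformly distributed in the open set of all $y$ as in (a). Whenever one of these open sets is empty, use $\TT$ in its place.

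The laws remain absolutely continuous. For this reason the exceptional sets in (a) and (b) have small probability when $\eps$ is small, and the strict bounds on the probabilities of success persist. We may also make $\sum\|u_n-u_{n-1}\|_E$ as small as we wish. Let $u=\lim u_n$, and pass to a subsequence along which the flows converge.

Call $z$ \emph{good} if $X_{u_n}(\cdot,z)\to X_u(\cdot,z)$ uniformly and the limit is an integral curve of $v$ lying outside $\cN$ at a.e.\ time. Almost every point is good. Fix $k$. The successive refinements of the $k$-th chain define countably many random points: the two extremes $z,z'$, and one point for each gap of the Cantor set $\mathcal C\subset J^k$. Almost surely they are all good. By Fatou's lemma, the event $\mathcal E$ that they are all good and that the chain succeeds for infinitely many $n$ has probability at least $m-1/k$.

If the chain succeeds for $u_n$, then by \eqref{e:lip} there is an $M$-Lipschitz curve on $[0,T]$ which, before, between and after the intervals $J^k_{q,l}$, follows the $u_n$-trajectories of the successive entries. On $\mathcal E$ we take a uniform limit $\gamma$ of such curves. It is Lipschitz, it joins $z$ to $X_u(T,z')$, and on each component of $[0,T]\setminus\mathcal C$ it is the $u$-trajectory of a good point. Since $|\mathcal C|=0$, it is an integral curve of $v$ lying outside $\cN$ at a.e.\ time.

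Take a compact subset of $\mathcal E\subset\TT^{\mathbb N}$ of probability at least $m-2/k$, and let $Z$ be its projection on the coordinates $(z,z')$. Let $A_k$ be the set of those $z$ whose section $Z_z$ has positive measure. The law of $(z,z')$ is absolutely continuous and $z$ is uniform, so $|A_k|\ge m-2/k$. For $z\in A_k$ the set $X_u(T,Z_z)$ is not null, because $X_u(T,\cdot)$ preserves the measure. We conclude with $A=\bigcup_kA_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:CE}]
Keep the notation above, with $k>1/m$. Almost surely $X_u(T,z)\ne X_u(T,z')$. So for some ball $D$ the event
\[
\mathcal E'=\mathcal E\cap\{X_u(T,z)\notin D,\ X_u(T,z')\in D\}
\]
has positive probability. Consider the random integral curve equal to $\gamma$ on $\mathcal E'$ and to $X_u(\cdot,z)$ otherwise. The laws $\mu_t$ of its positions are weakly continuous in $t$ and solve the continuity equation. They are absolutely continuous for $t\notin\mathcal C$, the measure $\mu_0$ is the Lebesgue measure, and $\mu_T(D)>|D|$. The average of $1$ and the density of $\mu_t$ is the required solution.
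\end{proof}

\subsection{Proof of Theorem \ref{t:cont}: (i) implies (ii)}
By \eqref{e:sup}, the size of a block is essentially the local speed of the flow. We therefore place the blocks closer and closer to a set on which the field vanishes at one time.

It suffices to treat $r=d$. Choose $t_*<T$, a unit vector $e$ and a ball $B$ of radius less than $\frac14$ with $\partial_tf(t_*,\cdot)\cdot e>0$ on $\bar B$. It is enough to find a set of positive measure from which two solutions issue at time $t_*$. Indeed, these can be continued up to time $T$ by Peano's theorem, and the preimage of the set under $X_u(t_*,\cdot)$ has positive measure. We shift time so that $t_*=0$.

A \emph{configuration} is a pair $(u,K)$, where $u-f$ is smooth, steady and divergence-free, $K\subset B$ is compact, and $u(0,\cdot)=0$ on $K$. By Gronwall's lemma, every delayed curve with $\gamma(0)=x\in K$ satisfies
\[
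|\gamma(t)-x|+|u(t,\gamma(t))-t\,\partial_tf(0,x)|\le Ct^2.
\]
Consequently, with $L=\|\partial_tf\|_\infty$,
\begin{equation}\label{e:start}
u(t,\gamma(t))\cdot e>0,\qquad|u(t,\gamma(t))|<2Lt
\end{equation}
for $0<t\le\bar\tau$. For fixed $f$ and $B$, the constants $C$ and $\bar\tau>0$ depend only on a bound for $\|u\|_{C^2}$.

A \emph{$\tau$-start} is a delayed curve on $[0,\tau]$ which issues from $K$, satisfies \eqref{e:start} on $(0,\tau]$, and has a positive control equal to $1$ outside a compact interval $J\subset(0,\tau)$ with $\gamma(J)\cap K=\emptyset$.

\begin{lemma}\label{l:spread}
Let $(u,K)$ be a configuration with $|K|>0$. For every sufficiently small $\tau$ and every $\eps>0$ there is a configuration $(u',K')$ with $K'\subset K$, $|K\setminus K'|<\eps$ and $\|u'-u\|_{C^d}<\eps$, which has the following property. There are a finite cover of $K'$ by nonempty relatively open sets $O_j$, and nonempty open sets $Y_j$, such that each point of $O_j$ is joined to each point of $Y_j$ by a $\tau$-start.
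\end{lemma}

\begin{proof}
Choose a totally disconnected compact set $K^1\subset K$ with $|K\setminus K^1|<\eps/2$. By \eqref{e:start}, a trajectory issuing from $K^1$ is not constant on $(0,\tau)$, so it leaves $K^1$. By compactness there is an open set $U$, with $\bar U\cap K^1=\emptyset$, which all these trajectories meet during $(0,\tau)$. This persists under small perturbations of $u$, and $\partial_tf\ne0$ along these trajectories if $\tau$ is small.

Let $u'=u+w$, where $w$ is given by Lemma \ref{l:generic} for $F=\bar U$ and is supported outside $K^1$. The flow preserves the measure. Hence, for a.e.\ $x\in K^1$, the trajectory of $x$ reaches at some time in $(0,\tau)$ a point of $U$ where $\Delta_{u'}\neq0$. From there follow a short link inside $U$, and then the flow again until time $\tau$. By Lemma \ref{l:control}, all points of $K^1$ near $x$ are joined in this way to all points of some open set. Take for $K'$ a large compact set of such points $x$, and extract a finite cover.
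\end{proof}

We construct two open balls $D_0,D_1$ with disjoint closures, a number $\kappa>0$, times $\tau_n\le2^{-n}\tau_0$, and configurations $(u_n,K_n)$ with $K_{n+1}\subset K_n$ and $|K_n|>\kappa$, such that the following holds.
\begin{itemize}
\item[(H$_n$)] For every $x\in K_n$ and $i\in\{0,1\}$ there is a curve $\gamma:[0,\tau_0]\to B$ from $x$ to a point of $D_i$. It is a $\tau_n$-start on $[0,\tau_n]$ and an integral curve of $u_n$ afterwards, and $\gamma(t)\cdot e>\gamma(\tau_n)\cdot e$ for $t>\tau_n$.
\end{itemize}
For $n=0$, apply Lemma \ref{l:spread} to $f-f(0,\cdot)$ and a closed ball in $B$, with $\tau=\tau_0$ small. Take for $K_0$ a compact set of positive measure in some $O_j$, and choose $D_0,D_1$ in $Y_j$.

Assume (H$_n$). We claim that there is $\sigma>0$ with the following property. Let $\tau$ be small, and let $(u',K')$ be a configuration with $K'\subset K_n$ and $u'$ close to $u_n$ in $C^d$. Then for each $i$, every $\tau$-start of $(u',K')$ has a continuation $\zeta:[\tau,\tau_0]\to B$ which is a delayed curve of $u'$ and satisfies:
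\begin{itemize}
\item[(1)] $\zeta(\tau_0)\in D_i$, and $\zeta(t)\cdot e>\zeta(\tau_n)\cdot e$ for $t>\tau_n$;
\item[(2)] the inequalities \eqref{e:start} hold for $u'$ and $\zeta$ on $[\tau,\tau_n]$;
\item[(3)] the control is positive, and equals $1$ outside a compact subinterval of $(\tau,\tau_n)$ on which $\dist(\zeta,K_n)>2\sigma$.
\end{itemize}
Indeed, fix $x\in K_n$ and the curve $\gamma$ of (H$_n$). Continue any $\tau$-start issuing near $x$ with the control of $\gamma$. The result is uniformly close to $\gamma$. This gives (3), and also (1), because $u_n(\tau_n,\gamma(\tau_n))\cdot e>0$. It gives (2) for $t\ge\bar\tau$, while for $t\le\bar\tau$ the inequalities hold for every delayed curve issuing from $K'$. The claim follows from the compactness of $K_n$.

Fix $\tau_{n+1}=\tau\le\tau_n/2$ so small that, in addition, $\tau$-starts stay within $\sigma$ of $K_n$. Let $(u',K_{n+1})$ and the sets $Y_j$ be given by Lemma \ref{l:spread}, with $\eps<2^{-n}$ small enough for the claim and for $|K_{n+1}|>\kappa$. For each pair $(j,i)$ choose one continuation issuing from $Y_j$. By Lemma \ref{l:chatter} we can replace it by a stop-and-go curve which satisfies (1) and (2) and has arbitrarily short stops. These occur in $(\tau,\tau_n)$, at distance more than $2\sigma$ from $K_n$. After a small generic change of the initial points, none of these finitely many curves meets the stopping points of another. By (1) and (2), none returns to its own stopping points.

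Apply Proposition \ref{p:real} on $[\tau,\tau_n]$ with $\eta$ small, and set $u_{n+1}=u'+w$. The $\tau$-starts and the values on $K_{n+1}$ are unaffected. The new integral curves issue from the sets $Y_j$. Their continuations after $\tau_n$ by the flow of $u'$ miss $\supp w$ and end in the prescribed balls $D_i$. Along them $\zeta(t)\cdot e>\zeta(\tau)\cdot e$ for $t>\tau$. This holds for $t$ near $\tau$ because there the field is $u'$, and for the other times by uniform closeness. So (H$_{n+1}$) holds. By \eqref{e:sup} and (2) we can also ensure
\[
\|w\|_{W^{1,d}}\le2^{-n},\qquad\|w\|_\infty\le3L\tau_n.
\]

It follows that $u_n-f$ converges uniformly and in $W^{1,d}$. Let $u=\lim u_n$ and $K=\bigcap K_n$, so that $|K|\ge\kappa$. For $x\in K$ the curves in (H$_n$) are equi-Lipschitz. Along a subsequence they converge to integral curves of $u$ which start at $x$ and end in $\bar D_0$ and in $\bar D_1$ respectively.\qed

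\subsection{Proof of Theorem \ref{t:threshold}(b)}
Suppose first that $d-1<r\le d/(1+\alpha)$. Then $\alpha<1$, and we may assume $r=d/(1+\alpha)$. We apply Lemma \ref{l:limit} with $E=C^\alpha([0,T],W^{1,r})$, $M=\frac32$ and $m=1$. The set $\cS$ consists of the smooth divergence-free fields with $\|u-e_1\|_\infty<\frac12$. In the definition of $\cR_u(I)$, links are replaced by affine curves with velocity in $B_{1/2}(e_1)$. Property (b) of Proposition \ref{p:ind} then holds with $u'=u$.

For (a), take a pair in $\cR_u(I)$ and the corresponding affine curve, extended to $[0,T]$. All nearby pairs are joined, on $I^-$ and on $I^+$, to any small translate of this curve. Finitely many affine curves $\beta_j$ thus serve all pairs in the sets $\cR_u(I)$, $I\in\cI$, up to measure $\eps/2$. After generic translations, $\beta_i(t)\ne\beta_j(t)$ for all $t$ and $i\ne j$. Set
\[
u'(t,x)=u(t,x)+\sum_j\Phi_{N,\rho}(x-\beta_j(t))\big(\dot\beta_j-u(t,\beta_j(t))\big).
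\]
By \eqref{e:transl}, $\|u'-u\|_E\le C/N$ with $C$ independent of $\rho$. For small $\rho$ the summands have disjoint supports and each $\beta_j$ is a trajectory of $u'$. Near $\beta_j$ we have $u'=(1-\chi)u+\chi\dot\beta_j+O(\rho+1/N)$, so $u'\in\cS$ for $N$ large and $\rho$ small. Almost every trajectory of $u$ never meets any $\beta_j$, and is therefore a trajectory of $u'$ once $\rho$ is small. This proves (a).

Suppose now that $1<r\le d-1$, so that $d\ge3$. Write $x=(x_1,x')$, and fix an integer $k\ge2/T$ and a unit vector $e\in\RR^{d-1}$. Apply Lemma \ref{l:limit} as in Theorem \ref{t:main}, in dimension $d-1$ and on the time interval $[0,1/k]$, with $f=\sin(2\pi kt)e$. We get a field $U(t,x')=\sin(2\pi kt)e+w(x')$, which we regard as periodic in $t$. Set $u(x)=(1,U(x_1,x'))$. This field is steady, bounded, divergence-free and in $W^{1,d-1}$.

Let $v$ be a representative of $u$. For a.e.\ $a$ we have $v(t,a+t,x')=(1,U(a+t,x'))$ outside a null set $\cN_a$. An integral curve $\gamma$ of $U(a+t,\cdot)$ lying outside $\cN_a$ at a.e.\ time gives the integral curve $(a+t,\gamma(t))$ of $v$. The interval $[a,a+T]$ contains a period $[j/k,(j+1)/k]$. We use Lemma \ref{l:limit} on this period, and the regular Lagrangian flow before and after it. Thus for a.e.\ $a$ and a.e.\ $x'$ at least two integral curves start at $(a,x')$. The set of points with this property is the projection of a Borel set of pairs of curves, hence measurable. By Fubini's theorem it has full measure.\qed

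\section{A trace inequality along curves}

For $\phi:\RR^d\to\RR$ write $\mathcal P\phi(x)=\int|\phi(y)|\,|x-y|^{1-d}\,dy$. The next estimate follows from the trace theorem of Adams \cite{Ad}. We give a direct proof.

\begin{lemma}\label{l:trace}
Let $d-1<r<d$. Let $J$ be an interval of length at most $b$, and let $\gamma:J\to\RR^d$ be absolutely continuous with $\dot\gamma\cdot e\ge c>0$ for a unit vector $e$. Then
\[
\int_J\mathcal P\phi(\gamma(t))\,dt\le C(d,r,c)\,b^{2-d/r}\|\phi\|_{L^r}.
\]
\end{lemma}

\begin{proof}
Set $\mu_\rho(y)=|\{t\in J:|\gamma(t)-y|<\rho\}|$. Then $\mu_\rho\le\min\{b,2\rho/c\}$ and $\int\mu_\rho\le Cb\rho^d$. By H\"older's inequality the left-hand side is at most
\[
C\sum_{\rho\in2^{\mathbb Z}}\rho^{1-d}\int|\phi|\,\mu_\rho\le C\|\phi\|_{L^r}\,b^{1-1/r}\sum_{\rho\in2^{\mathbb Z}}\rho^{1-d/r}\min\{b,\rho\}^{1/r}.
\]
Since $d-1<r<d$, the last sum is at most $Cb^{1-(d-1)/r}$.
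\end{proof}

We also recall the classical potential estimate \cite[Lemma 7.16]{GT}: if $B$ is a ball, $\varphi\in W^{1,1}(B)$ and $\varphi_B$ is its average, then
\begin{equation}\label{e:pot}
|\varphi(x)-\varphi_B|\le C\,\mathcal P(\mathbf 1_B|D\varphi|)(x)
\end{equation}
for a.e.\ $x\in B$. The average of $|\cdot-y|^{1-d}$ on any ball centered at $x$ is at most $C|x-y|^{1-d}$. Averaging \eqref{e:pot}, for $B$ and for small balls around $x$, shows that the averages of $\varphi$ on $B_\rho(x)$ converge as $\rho\to0$ wherever the right-hand side is finite, and that their limit satisfies \eqref{e:pot}. Call a representative \emph{precise} if it equals the limit of the spatial averages wherever this limit exists. For a precise representative, \eqref{e:pot} holds at every $x\in B$.

\section{Uniqueness theorems}

\begin{propos}\label{p:unique}
Let $r>r_\alpha$, let $u\in C^\alpha([0,T],W^{1,r})$ be bounded and divergence-free, and let $v$ be a precise representative. For a.e.\ $z$ the following holds. Let $\gamma$ be an integral curve of $v$ on an interval $I$, with $\dot\gamma\cdot e\ge c$ for some unit vector $e$ and some $c>0$. If $\gamma=X_u(\cdot,z)$ at one time, then $\gamma=X_u(\cdot,z)$ on $I$.
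\end{propos}

\begin{proof}
We may assume $T=1$, $\alpha\le1$ and $r<d$. Fix $\beta$ with $\frac dr-1<\beta<\alpha$. Let $g=|Du|$, and let $g_j$ be its average in time on the dyadic intervals of length $2^{-j}$. At every time $\|g_j-g\|_{L^r}\le C2^{-j\alpha}$, and so
\[
G:=g^r+\sum_{j\ge1}2^{j\beta r}|g_j-g_{j-1}|^r\in L^\infty([0,1],L^1(\TT)).
\]
Let $\mathcal M$ be the maximal function in space. By the weak $(1,1)$ inequality and $r>1$, the function $(\mathcal MG)^{1/r}$ is integrable on $[0,1]\times\TT$. Since the flow preserves the measure, for a.e.\ $z$ the curve $\xi=X_u(\cdot,z)$ is an integral curve of $v$ with $|\dot\xi|\le\|u\|_\infty$ and
\[
h(t):=(\mathcal MG)^{1/r}(t,\xi(t))\in L^1(0,1).
\]
Fix such a $z$. Let $\gamma(t_0)=\xi(t_0)$, and lift both curves to $\RR^d$ so that they agree at $t_0$.

Let $J$ be a dyadic interval of small length $R=2^{-n}$, and let $J'\subset J\cap I$ be an interval on which $|\gamma-\xi|\le R$. We claim that
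\begin{equation}\label{e:key}
\int_{J'}|\dot\gamma-\dot\xi|\,dt\le CR\int_Jh\,dt,
\end{equation}
with $C$ independent of $R$ and $J$. On $J'$ both curves lie in the ball $B$ of radius $(\|u\|_\infty+2)R$ centered at $\xi(\inf J)$. By \eqref{e:pot},
\[
|\dot\gamma-\dot\xi|\le C\,\mathcal P(\mathbf 1_Bg(t))(\gamma(t))+C\,\mathcal P(\mathbf 1_Bg(t))(\xi(t)).
\]
Since $B\subset B_{CR}(\xi(t))$ for $t\in J$, the second term is at most $CR\,\mathcal Mg(t,\xi(t))\le CRh(t)$. For the same reason
\[
\|g(t)\|_{L^r(B)}+2^{j\beta}\|(g_j-g_{j-1})(t)\|_{L^r(B)}\le CR^{d/r}h(t).
\]
In the first term we use $g\le g_n+\sum_{j>n}|g_j-g_{j-1}|$. The function $g_n$ does not depend on $t\in J$. By Lemma \ref{l:trace} its contribution to \eqref{e:key} is at most
\[
CR^{1-d/r}\int_J\|g(t)\|_{L^r(B)}\,dt\le CR\int_Jh.
\]
The function $g_j-g_{j-1}$ does not depend on $t$ on each dyadic interval of length $2^{-j}$. Applying Lemma \ref{l:trace} on each of them, we bound its contribution by
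\[
C2^{j(d/r-1)}\int_J\|(g_j-g_{j-1})(t)\|_{L^r(B)}\,dt\le C2^{j(d/r-1-\beta)}R^{d/r}\int_Jh.
\]
The sum over $j>n$ is at most $CR^{1+\beta}\int_Jh$. This proves \eqref{e:key}.

Choose $\tau>0$ with $C\int_{|t-t_0|<2\tau}h<1$, and let $R<\tau$ be any small dyadic number. Suppose that $|\gamma-\xi|$ reaches $R$ within time $\tau$ of $t_0$. Summing \eqref{e:key} from $t_0$ to the nearest such time gives $R<R$, which is absurd. Hence $\gamma=\xi$ near $t_0$. The set where the two curves agree is thus open and closed in $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threshold}(a)]
If $u\cdot e\ge c$, take the precise representative which equals $ce$ where the averages do not converge. Then $v\cdot e\ge c$ everywhere, and Proposition \ref{p:unique} applies to every integral curve. If $u$ is continuous, it is its own precise representative, and the proposition applies near any time at which $u(t,\gamma(t))\ne0$.
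\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}: (ii) implies (i)]
We must show almost everywhere uniqueness for a continuous, steady, divergence-free $u\in W^{1,r}$ with $r>d-1$. By mollification, for a.e.\ $z$ the function $t\mapsto u(X_u(t,z))$ is absolutely continuous, with derivative $Du(X_u)\,u(X_u)$, and $Du(X_u(\cdot,z))$ is integrable. If $u(z)\ne0$, Gronwall's lemma shows that the trajectory never meets a zero of $u$. Since $r_1=d-1$, Theorem \ref{t:threshold}(a) gives uniqueness for a.e.\ such $z$.

Now let $u(z)=0$ and $\mathcal M(|Du|^r)(z)<\infty$, and set $\omega(\rho)=\sup_{\partial B_\rho(z)}|u|$. Morrey's inequality on spheres and Poincar\'e's inequality give $\int_R^{2R}\omega\le C_zR^2$ for small $R$. By the Cauchy--Schwarz inequality, an integral curve needs time at least
\[
\int_R^{2R}\frac{d\rho}{\omega(\rho)}\ge\frac1{C_z}
\]
to cross $B_{2R}(z)\setminus B_R(z)$. A curve leaving $z$ would cross infinitely many disjoint annuli of this kind. So the only integral curve starting at $z$ is the constant one.
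\end{proof}

\end{document}
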